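\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}

\begin{document}

\title{\textbf{Maxima of the $Q$-index: forbidden cycles in graphs of every order}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $q(G)$ for the largest signless Laplacian eigenvalue of a graph $G$. Let
$S_{n,k}=K_{k}\vee\overline{K}_{n-k}$, and let $S_{n,k}^{+}$ be $S_{n,k}$ with
one extra edge.

For all $k\geq2$ and $n\geq2k+2$, we find the unique graph that maximizes
$q(G)$ among the graphs of order $n$ with no cycle of length $2k+2$. It is
$S_{n,k}^{+}$ if $n\geq5k/2+2$, and it is $K_{1}\vee(K_{2k}\cup K_{n-2k-1})$
otherwise. Previously $S_{n,k}^{+}$ was known to be extremal for
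$n\geq400k^{2}$, and for $n\geq Ck$ with $C$ and $k$ sufficiently large. The
same proof settles the problem for odd cycles, again for every order.
\end{abstract}

\section{Introduction}

The signless Laplacian $Q(G)$ of a graph $G$ is the sum of its adjacency matrix
and its diagonal matrix of degrees. The largest eigenvalue $q(G)$ of $Q(G)$ is
called the $Q$-index of $G$. This paper determines, for all $n\geq\ell\geq5$,
the graphs of largest $Q$-index among those of order $n$ with no cycle of
length $\ell$.

Set $S_{n,k}:=K_{k}\vee\overline{K}_{n-k}$, and write $S_{n,k}^{+}$ for
$S_{n,k}$ with one extra edge. De Freitas, Nikiforov and Patuzzi \cite{FNP13}
solved the problem for $\ell=4$ and $\ell=5$. They conjectured that for
$k\geq2$ and large $n$ the only extremal graph is $S_{n,k}$ if $\ell=2k+1$, and
$S_{n,k}^{+}$ if $\ell=2k+2$. After an asymptotic result of Nikiforov
\cite{Nik14}, Yuan \cite{Yua14} proved the odd case for $n\geq110k^{2}$, and
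Nikiforov and Yuan \cite{NiYu15} proved the even case in the following form.

\begin{theorem}
\label{tNY}If $k\geq2$ and $n\geq400k^{2}$, then $S_{n,k}^{+}$ is the unique
graph of largest $Q$-index among the graphs of order $n$ with no cycle of
length $2k+2$.
\end{theorem}

To our knowledge, the best improvement so far is due to Kuang, Liu, Sun, Wang
and Zeng \cite{KLSWZ26}. Their theorem concerns the matrices $A_{\alpha}$, and
for the $Q$-index it says that the conclusion of Theorem \ref{tNY} holds
whenever $k\geq k_{0}$ and $n\geq Ck$, where $k_{0}$ and $C$ are large
unspecified constants. This leaves open the exact range in which $S_{n,k}^{+}$
is extremal, as well as the extremal graphs outside that range.

We answer both questions for every $k\geq2$. For $p+2\leq n\leq2p+1$, let
\[
D_{n,p}:=K_{1}\vee(K_{p}\cup K_{n-p-1}),
\]
so that $D_{n,p}$ consists of a $K_{p+1}$ and a $K_{n-p}$ with one common
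vertex. Here is our main result.

\begin{theorem}
\label{mt}Let $k\geq2$, and let $G$ be a graph of order $n\geq2k+2$ with no
cycle of length $2k+2$.

\emph{(i)} If $n\geq5k/2+2$, then $q(G)<q(S_{n,k}^{+})$, unless
$G=S_{n,k}^{+}$.

\emph{(ii)} If $n<5k/2+2$, then $q(G)<q(D_{n,2k})$, unless $G=D_{n,2k}$.
\end{theorem}

For $n\leq2k+1$ the extremal graph is $K_{n}$, so no order is left out. The
proof treats odd cycles at the same time.

\begin{theorem}
\label{mto}Let $k\geq2$, and let $G$ be a graph of order $n\geq2k+1$ with no
cycle of length $2k+1$.

\emph{(i)} If $n>5k/2$, then $q(G)<q(S_{n,k})$, unless $G=S_{n,k}$.

\emph{(ii)} If $n\leq5k/2$, then $q(G)\leq q(D_{n,2k-1})$. Equality holds if
and only if $G=D_{n,2k-1}$, or $k=2$ and $G=S_{5,2}$.
\end{theorem}

The case $k=2$ of Theorem \ref{mto}, including the tie at $n=5$, appears in
\cite{FNP13}.

Section \ref{sup} collects the tools, among them a weighted inequality for
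graphs with no long paths. Both theorems are proved in Section \ref{pf}, and
the last section gives a consequence for cycles of consecutive lengths.

\section{\label{sup}Notation and supporting results}

Our terminology follows \cite{Bol98}, and we do not distinguish between
isomorphic graphs. For a graph $G$, a vertex $u$, and a set $U$ of vertices, we
use:

- $V(G)$ and $E(G)$ for the vertex set and the edge set, and $|G|$ and $e(G)$
for their sizes;

- $G[U]$ for the subgraph induced by $U$, and $G_{u}$ for $G$ with $u$ deleted;

- $\Gamma(u)$ for the neighborhood of $u$, and $d_{G}(u)$ for its degree;

- $P_{m}$, $C_{m}$ and $K_{m}$ for the path, the cycle and the complete graph
on $m$ vertices.\medskip

A vertex is \emph{dominating} if it is adjacent to all other vertices. Suppose
that each vertex $v$ has a weight $x_{v}$. The \emph{weight of an edge} $uv$ is
$x_{u}+x_{v}$, and for a subgraph $F$ we set
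\[
x(F):=\sum_{v\in V(F)}x_{v},\qquad
\omega(F):=\sum_{uv\in E(F)}(x_{u}+x_{v})=\sum_{v\in V(F)}d_{F}(v)x_{v}.
\]
The quadratic form of $Q(G)$ and the eigenequation for $q(G)$ at a vertex $u$
are
\[
\langle Q(G)\mathbf{x},\mathbf{x}\rangle=\sum_{uv\in E(G)}(x_{u}+x_{v})^{2},
\qquad q(G)x_{u}=\sum_{v\in\Gamma(u)}(x_{u}+x_{v}).
\]
If $G$ is connected, then $q(G)$ has a positive eigenvector, which is unique up
to scaling and hence invariant under automorphisms. Moreover, every proper
subgraph of $G$ has smaller $Q$-index.

\subsection{Some auxiliary results}

We quote three results without proof. The first is the bound of Das
\cite{Das04}, which is also used in \cite{NiYu15}.

\begin{theorem}
\label{tD}Every graph $G$ of order $n\geq2$ satisfies
$q(G)\leq2e(G)/(n-1)+n-2$.
\end{theorem}

The second is due to Brandt \cite{Bra97}.

\begin{theorem}
\label{tB}A nonbipartite graph of order $n$ with more than $(n-1)^{2}/4+1$
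edges contains cycles of all lengths from $3$ to the length of its longest
cycle.
\end{theorem}

The third is a lemma of Kopylov \cite{Kop77}; see also \cite{Luo18}.

\begin{lemma}
\label{lK}Let $P$ be a path in a $2$-connected graph, and suppose that its two
ends have $s$ and $s'$ neighbors on $P$. Then the graph has a cycle of length
at least $\min\{|P|,s+s'\}$.
\end{lemma}

We also need the operation of Kelmans \cite{Kel81}. For an edge $uv$ of $G$,
let $G[v\to u]$ be obtained by replacing $vz$ with $uz$ for every
$z\in\Gamma(v)\setminus(\Gamma(u)\cup\{u\})$. The next lemma is known (see
\cite{GaHo19,ALNS23} for its use in spectral problems on long cycles), and we
include its short proof.

\begin{lemma}
\label{lKel}Let $uv$ be an edge of a connected graph $G$, and let
$G':=G[v\to u]$.

\emph{(i)} For every cycle of $G'$ there is a cycle of $G$ that is at least as
long.

\emph{(ii)} If $G'\neq G$ as labeled graphs, and a positive eigenvector to
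$q(G)$ satisfies $x_{u}\geq x_{v}$, then $q(G')>q(G)$.
\end{lemma}

\begin{proof}
Let $C$ be a cycle of $G'$. If $u\notin V(C)$, then $C\subset G$. If $C$
contains $u$ but not $v$, then replacing $u$ by one of $u$, $v$, $uv$, $vu$
gives a cycle of $G$. Otherwise $C$ consists of two paths from $u$ to $v$.
Consider either of them, if it is not the edge $uv$. Its interior is a path of
$G$, one end of which is adjacent in $G$ to both $u$ and $v$, and the other to
at least one of them. So $G$ has a path from $u$ to $v$ with the same interior
vertices. This proves (i).

In (ii) we have $\langle Q(G')\mathbf{x},\mathbf{x}\rangle\geq\langle
Q(G)\mathbf{x},\mathbf{x}\rangle$. If $q(G')\leq q(G)$, then $\mathbf{x}$ is an
eigenvector of both matrices to $q(G)$. This is impossible, since the
eigenequation at $u$ has gained positive terms.
\end{proof}

\subsection{Weighted graphs with no long paths}

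For $m>p\geq3$ and $1\leq a\leq(p-1)/2$, let
\[
W_{m,p,a}:=K_{a}\vee(K_{p-2a}\cup\overline{K}_{m-p+a}).
\]
This graph is $P_{p+1}$-free, because deleting the $K_{a}$ splits any path into
at most $a+1$ pieces. Ai, Lei, Ning and Shi \cite{ALNS23} showed that, among
connected $P_{p+1}$-free graphs, a wide class of parameters is maximized by one
of the graphs $W_{m,p,a}$. We need a version for fixed vertex weights. The
first half of its proof is Kopylov's disintegration argument \cite{Kop77}.

\begin{lemma}
\label{lW}Let $m>p\geq3$, and let $F$ be a connected $P_{p+1}$-free graph of
order $m$ with weighted vertices. For some $1\leq a\leq(p-1)/2$ there are a
copy $W$ of $W_{m,p,a}$ on $V(F)$ and an injection $E(F)\to E(W)$ that does not
decrease the weight of any edge.
\end{lemma}

\begin{proof}
We may assume that $F$ is edge-maximal without $P_{p+1}$. The graph
$J:=K_{1}\vee F$ is $2$-connected and has no cycle longer than $p+1$. By
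maximality, any two nonadjacent vertices of $F$ are joined in $J$ by a path of
order $p+2$.

Let $U_{i}$ be the largest subset of $V(F)$, possibly empty, in which every
vertex has more than $i$ neighbors. It is the set that remains when vertices of
degree at most $i$ are deleted one by one for as long as possible.

If $i+j\geq p-2$, then any two distinct vertices $y\in U_{i}$ and $z\in U_{j}$
are adjacent. Indeed, otherwise a longest path $P$ of $J$ with one end in
$U_{i}$ and the other in $U_{j}$ has order at least $p+2$. Being longest, $P$
contains the vertex of $J$ outside $F$, all neighbors in $U_{i}$ of its first
end, and all neighbors in $U_{j}$ of its second end. As
$(i+2)+(j+2)\geq p+2$, Lemma \ref{lK} gives a cycle longer than $p+1$ in $J$, a
contradiction.

Set $b:=\lfloor(p-1)/2\rfloor$, so $2b\geq p-2$. If $U_{b}=\varnothing$, let
$a:=b$. Otherwise $U_{b}$ is a clique of some order $s\geq b+2$, and
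$s\leq p-1$ since $F$ is connected and $m>p$. In this case let $a:=p-s$, so
that $1\leq a\leq b$. Since $U_{b}\subset U_{s-2}$ and $a+(s-2)=p-2$, a vertex
of $U_{a}\setminus U_{b}$ would be adjacent to all of $U_{b}$, contrary to the
maximality of $U_{b}$. Hence $U_{a}=U_{b}$ and $|U_{a}|=p-a$. In both cases we
can list the vertices as $v_{1},\ldots,v_{m}$ so that each $v_{i}$ with $i>p-a$
has at most $a$ earlier neighbors.

Now we build $W$ and the injection vertex by vertex, keeping the $a$ heaviest
of the current vertices in the part $K_{a}$. Start with the complete graph on
$v_{1},\ldots,v_{p-a}$. When $v_{i}$ arrives, join it to the current $K_{a}$.
The edges of $F$ from $v_{i}$ to earlier vertices can be mapped injectively to
these $a$ new edges with no loss of weight. If $v_{i}$ is heavier than the
lightest vertex $z$ of $K_{a}$, exchange the roles of $v_{i}$ and $z$. This
only replaces some edges $zy$ by the heavier edges $v_{i}y$. After $v_{m}$ is
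added, we have the required graph and injection.
\end{proof}

The following inequality is the main tool of the paper. When all weights equal
$1$, it is the Erd\H{o}s--Gallai bound for paths \cite{ErGa59}. Related
inequalities appear in \cite{Nik09} and, with eigenvector weights, in
\cite{KLSWZ26}. The subtracted term $c+1$ below is what allows us to reach
small orders.

\begin{lemma}
\label{lEG}Let $p\geq3$ and $c:=(p-1)/2$. If $F$ is a $P_{p+1}$-free graph with
vertex weights in $[0,1]$, then
\[
\omega(F)\leq c\max\{2x(F),\ |F|+x(F)-c-1\}.
\]
\end{lemma}

\begin{proof}
Set $m:=|F|$ and $X:=x(F)$. The right side equals
\[
c(m+X)-c\min\{m-X,\ c+1\}.
\]
Since $y\mapsto\min\{y,c+1\}$ is subadditive for $y\geq0$, we may assume that
$F$ is connected. If $m\leq p$, then all degrees are at most $2c$, and so
$\omega(F)\leq2cX$. If $m>p$, then by Lemma \ref{lW} we may assume that
$F=W_{m,p,a}$ with $a\leq c$. Here $a$ vertices have degree $m-1$, and the
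others have degree at most $2c-a$. Therefore
\begin{align*}
\omega(F) &\leq(2c-a)X+a(m-1-2c+a)\\
&\leq(c-a)\cdot2X+a(m+X-c-1),
\end{align*}
and the assertion follows.
\end{proof}

\section{\label{pf}Proofs of Theorems \ref{mt} and \ref{mto}}

To handle both parities together, fix $k\geq2$ and $\theta\in\{0,1\}$, and let
\[
\ell:=2k+1+\theta,\qquad p:=\ell-2,\qquad n\geq\ell.
\]
Write $S$ for $S_{n,k}$ if $\theta=0$, and for $S_{n,k}^{+}$ if $\theta=1$.
Note that $K_{1}\vee F$ is $C_{\ell}$-free if and only if $F$ is
$P_{p+1}$-free. In particular, $S=K_{1}\vee W_{n-1,p,k-1}$ is $C_{\ell}$-free,
and so is $D_{n,p}$ when $n\leq2p+1$. Call a graph \emph{extremal} if it has
the largest $Q$-index among the $C_{\ell}$-free graphs of order $n$.

We begin with an equation for $z=q(S)$. Scale the positive eigenvector so that
the $k$ dominating vertices have entry $1$. The ends of the extra edge, if
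there is one, have entry $k/(z-k-2)$, and all other vertices have entry
$k/(z-k)$. The eigenequation at a dominating vertex then simplifies to
$g(z)=n$, where
\[
g(z):=z-2(k-1)+\frac{2k(k-1)}{z}-\frac{4\theta k}{z(z-k-2)}.
\]
The function $g$ is strictly increasing for $z\geq2k+1$, and
$q(S)\geq n\geq2k+1$.

Next, let $G$ be extremal, and set
\[
q:=q(G),\qquad t:=q-n+1.
\]
The graph $G$ is connected, for otherwise we could connect it by adding bridges
and increase its $Q$-index. Comparing $G$ with the graph formed by attaching
$n-p-1$ pendant edges to $K_{p+1}$, we get
\begin{equation}
q>q(K_{p+1})=2p. \label{e1}
\end{equation}
Comparing $G$ with $S$, we get $g(q)\geq n$, that is,
\begin{equation}
q(t-1)\geq2(k-1)(q-k)+\frac{4\theta k}{q-k-2}. \label{e2}
\end{equation}
These two inequalities give $t>2k-1-k(k-1)/p$, and hence, for either value of
$\theta$,
\begin{equation}
t>t_{0}:=\frac{3p-2\theta}{4}=\frac{6k-3+\theta}{4}. \label{e3}
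\end{equation}
Since $t_{0}\geq5p/8$ and $t_{0}+1\geq13/4$, we also have
\begin{equation}
t_{0}(t_{0}+1)>2p. \label{e4}
\end{equation}

Finally, let $\mathbf{x}$ be the positive eigenvector to $q$ with largest entry
$1$, and use its entries as vertex weights. Fix a vertex $w$ with $x_{w}=1$,
and set
\[
A:=\Gamma(w),\quad B:=V(G)\setminus(A\cup\{w\}),\quad H:=G[A],\quad X:=x(H).
\]
The eigenequation at $w$ reads
\begin{equation}
q=|A|+X, \label{e5}
\end{equation}
so $2X\leq q$ and $X=t+|B|$. For $b\in B$, let $\sigma_{b}$ be the total weight
of the edges from $b$ to $A$. By (\ref{e5}), $\sigma_{b}\leq q$. Adding the
eigenequations at all vertices of $A$, we obtain
\begin{equation}
qX=q+2\omega(H)+\sum_{b\in B}\sigma_{b}, \label{e6}
\end{equation}
or equivalently,
\begin{equation}
q(t-1)=2\omega(H)-\sum_{b\in B}(q-\sigma_{b}). \label{e7}
\end{equation}

The proof now has three steps. Lemma \ref{ldom} shows that $w$ is dominating,
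Theorem \ref{ttwo} reduces the candidates to $S$ and $D_{n,p}$, and the last
subsection compares these two graphs.

\begin{lemma}
\label{ldom}If $G$ is extremal, then $B=\varnothing$.
\end{lemma}

\begin{proof}
The graph $G_{w}$ has no $P_{p+1}$ with both ends in $A$. In particular, $H$ is
$P_{p+1}$-free. The first two claims adapt the treatment of a vertex of degree
$n-2$ in \cite{NiYu15}.\medskip

\textbf{Claim 1.} \emph{If $b\in B$ has at least two neighbors in $A$, then
$G[A\cup\{b\}]$ is $P_{p+1}$-free.}\medskip

\emph{Proof.} A $P_{p+1}$ in this graph must have the form
$bv_{1}\ldots v_{p}$. Let $z\neq v_{1}$ be a neighbor of $b$ in $A$. If
$z=v_{i}$, consider the path $v_{i-1}\ldots v_{1}bv_{i}\ldots v_{p}$, and
otherwise consider $zbv_{1}\ldots v_{p-1}$. In each case we have a $P_{p+1}$
with both ends in $A$, a contradiction.\medskip

\textbf{Claim 2.} $|B|\neq1$.\medskip

\emph{Proof.} Suppose that $B=\{b\}$. If $d_{G}(b)\geq2$, then $G_{w}$ is
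$P_{p+1}$-free by Claim 1, so adding the edge $wb$ creates no $C_{\ell}$ and
increases the $Q$-index. If $b$ has a single neighbor $v$, then $G[v\to w]$
differs from $G$ only in the position of a pendant edge. It is $C_{\ell}$-free,
and has larger $Q$-index by Lemma \ref{lKel}. Both cases contradict
extremality.\medskip

\textbf{Claim 3.} \emph{If $|B|\geq2$, then $4e(G)>(n-1)^{2}+4$.}\medskip

\emph{Proof.} If $q<3t+1$, then $n=q-t+1<2t+2$, and Theorem \ref{tD} gives
\[
4e(G)\geq2(t+1)(n-1)>n(n-1)\geq(n-1)^{2}+4.
\]
So assume that $q\geq3t+1$. With $c:=k-1/2$, inequalities (\ref{e1}),
(\ref{e2}) and (\ref{e3}) imply that
\begin{equation}
q>4c,\qquad qt\geq2c(q-c)+\frac{1}{2},\qquad t>\frac{3c}{2}. \label{e8}
\end{equation}
Set $M:=\max\{2X,\ q-c-1\}$. Since $p\leq2k$, the graph $H$ is $P_{2k+1}$-free.
Lemma \ref{lEG}, with $2k$ in place of $p$, and (\ref{e5}) give
\[
\omega(H)\leq cM.
\]
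Choose $b\in B$ with $\sigma_{b}$ largest. Then
\[
\omega(H)+\sigma_{b}\leq c(M+2).
\]
Indeed, if $b$ has at least two neighbors in $A$, this is Lemma \ref{lEG}
applied to $G[A\cup\{b\}]$, as Claim 1 permits. Otherwise it follows from
$\sigma_{b}\leq2\leq2c$. Since $|B|\geq2$, equation (\ref{e7}) gives
$q(t-1)\leq2\omega(H)-2(q-\sigma_{b})$, and so
\begin{equation}
q(t+1)\leq2c(M+2). \label{e9}
\end{equation}

We draw two conclusions from (\ref{e8}) and (\ref{e9}). First, $M\leq q$ gives
$t+1\leq2c+4c/q$, so $t<2c$. Second,
\[
M>q-c+\frac{q-4c}{2c}.
\]
In particular, $M=2X$ and $\omega(H)\leq2cX$.

By (\ref{e6}), the edges with at least one end in $A$ have total weight
$qX-\omega(H)\geq(q-2c)X$. Each edge has weight at most $2$, and $q-2c>2c$, so
\[
4e(G)\geq(q-2c)M>(q-2c)(q-c)+q-4c.
\]
Using $n-1=q-t$, then (\ref{e8}), and then $q\geq3t+1$, we find that
\begin{align*}
4e(G)-(n-1)^{2} &>2qt-3cq+2c^{2}-t^{2}+q-4c\\
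&\geq(c+1)q-2c^{2}-t^{2}-4c+1\\
&\geq(t-c)(2c-t)+3(t-c)+2.
\end{align*}
As $3c/2<t<2c$ and $c\geq3/2$, the last expression exceeds $3c/2+2>4$. This
proves Claim 3.\medskip

Suppose now that $B\neq\varnothing$. Since $t>1$, equation (\ref{e7}) shows
that $H$ has an edge, so $G$ has a triangle. By Claims 2 and 3, Theorem
\ref{tB} applies to $G$. Being $C_{\ell}$-free, $G$ therefore has no cycle of
length $\ell$ or more. As $G$ is connected, some $v\in A$ has a neighbor in
$B$. By Lemma \ref{lKel}, the graph $G[v\to w]$ is $C_{\ell}$-free and has
larger $Q$-index than $G$. This contradiction proves Lemma \ref{ldom}.
\end{proof}

\begin{theorem}
\label{ttwo}If $G$ is extremal, then either $G=S$, or $n\leq2p+1$ and
$G=D_{n,p}$.
\end{theorem}

\begin{proof}
By Lemma \ref{ldom}, $G=K_{1}\vee H$ and $X=t$. Call a component of $H$
\emph{small} if its order is at most $p$, and \emph{large} otherwise. By
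extremality, every small component is complete. The eigenequations show that
the vertices of a small component of order $m$ have weight
\begin{equation}
\frac{1}{q-2m+1}, \label{e10}
\end{equation}
which is less than $1$ by (\ref{e1}).\medskip

\textbf{Claim 4.} \emph{If all components of $H$ are small, then $n\leq2p+1$
and $G=D_{n,p}$.}\medskip

\emph{Proof.} Set $s:=n-1-2p$. By (\ref{e10}),
\[
t=X\leq\frac{n-1}{q-2p+1}=\frac{2p+s}{t+1+s}.
\]
Thus $(t-1)s\leq2p-t(t+1)$. The right side is negative by (\ref{e3}) and
(\ref{e4}), so $s<0$.

Suppose that two components have orders $m_{2}\leq m_{1}<p$. By (\ref{e10}),
their vertex weights satisfy $y_{2}\leq y_{1}$. Moving a vertex from the second
clique to the first creates no $P_{p+1}$ in $H$, and increases the quadratic
form by
\[
m_{1}(y_{1}+y_{2})^{2}-4(m_{2}-1)y_{2}^{2}>0,
\]
a contradiction. So at most one component has order less than $p$. Since
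$p<n-1<2p$, we get $H=K_{p}\cup K_{n-p-1}$, proving Claim 4.\medskip

\textbf{Claim 5.} \emph{If $H$ has a large component, and every large component
is of the form $W_{m,p,a}$, then $G=S$.}\medskip

\emph{Proof.} For a component $F$ of $H$, let
\[
\varepsilon(F):=\omega(F)-(k-1)(|F|+x(F))
=\sum_{v\in V(F)}(d_{F}(v)-k+1)x_{v}-(k-1)|F|.
\]
By (\ref{e5}), (\ref{e7}) and (\ref{e2}),
\begin{equation}
\sum_{F}\varepsilon(F)=\frac{q(t-1)}{2}-(k-1)q\geq
\varepsilon_{0}:=-k(k-1)+\frac{2\theta k}{q-k-2}. \label{e11}
\end{equation}
The last fraction is less than $1$ by (\ref{e1}), so $\varepsilon_{0}<0$.

Let $F=K_{m}$ be a small component with vertex weight $y$. Then
\[
\varepsilon(F)=m\bigl((m-k)y-(k-1)\bigr).
\]
If $m\leq2k-1$, this is negative because $y<1$. If $m=2k$, then the presence of
a large component gives $q>n\geq4k+2$, so $y<1/3$ and again
$\varepsilon(F)<0$.

Let $F=W_{m,p,a}$ be a large component, where $1\leq a\leq k-1$. The vertices
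of its part $K_{p-2a}$ have a common weight $y$. Their eigenequation gives
$qy\leq(p-a)y+(p-2a-1)y+a+1$, and so
\begin{equation}
y\leq\frac{a+1}{q-2p+3a+1}<\frac{a+1}{3a+1}\leq\frac{1}{2}. \label{e12}
\end{equation}
The three parts of $F$ have degrees $m-1$, $p-a-1$, and $a\leq k-1$. Setting
$j:=k-1-a$, we obtain
\begin{align*}
\varepsilon(F) &\leq a(m-k)+(p-2a)(p-a-k)y-(k-1)m\\
&=-k(k-1)-j(m-k)+(2j+1+\theta)(j+\theta)y.
\end{align*}
If $j=0$, the first inequality in (\ref{e12}) yields
$\varepsilon(F)\leq-k(k-1)+2\theta y\leq\varepsilon_{0}$. If $j\geq1$, then
$m-k\geq k+\theta\geq j+2+\theta$, and hence
\[
(2j+1+\theta)(j+\theta)y<(j+1)(j+\theta)\leq j(j+2+\theta)\leq j(m-k).
\]
In this case $\varepsilon(F)<-k(k-1)\leq\varepsilon_{0}$.

Thus every component has $\varepsilon(F)<0$, and every large one has
$\varepsilon(F)\leq\varepsilon_{0}$, with strict inequality unless $a=k-1$. Now
(\ref{e11}) forces $H=W_{n-1,p,k-1}$, proving Claim 5.\medskip

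It remains to treat arbitrary large components. Suppose that $H$ has at least
one, replace each of them by the graph given by Lemma \ref{lW}, and call the
resulting graph $G'$. Then $G'$ is $C_{\ell}$-free, $e(G')\geq e(G)$, and
$\langle Q(G')\mathbf{x},\mathbf{x}\rangle\geq\langle
Q(G)\mathbf{x},\mathbf{x}\rangle$. Hence $G'$ is also extremal, with the same
eigenvector $\mathbf{x}$. Claim 5, applied to $G'$, gives $G'=S$.

Let $u$ be one of the $k$ dominating vertices of $G'$. Its eigenequation in
$G'$ is $qx_{u}=\sum_{v\neq u}(x_{u}+x_{v})$. Comparing this with its
eigenequation in $G$, we see that $u$ is dominating in $G$ as well. So
$S_{n,k}\subset G$, $e(G)\leq e(S)$, and $q(G)=q(S)$. It follows that $G=S$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorems \ref{mt} and \ref{mto}]
In both theorems, clause (i) is the case $2n\geq5k+1+3\theta$, and clause (ii)
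is the case $2n\leq5k+3\theta$. If $n>2p+1$, we are in clause (i), and Theorem
\ref{ttwo} gives the result. So let $n\leq2p+1$, and set $D:=D_{n,p}$ and
$r:=n-p-1$, where $1\leq r\leq p$. By Theorem \ref{ttwo}, we need only decide
which of $S$ and $D$ is extremal.

We have $q(D)>2p$, and the eigenequations show that $q(D)$ is a zero of
\[
h(z):=z-n+1-\frac{p}{z-2p+1}-\frac{r}{z-2r+1}.
\]
This function is strictly increasing for $z>2p-1$.\medskip

\emph{Clause (i).} Here $r\geq r_{0}:=(k+1+\theta)/2$, and we must show that
$D$ is not extremal. For $r_{0}\leq y\leq p$, let
\[
\psi(y):=\frac{p}{t_{0}+1-p+y}+\frac{y}{t_{0}+1+p-y}.
\]
Since $t_{0}+1-p+r_{0}=(7-\theta)/4$, both denominators are positive and $\psi$
is convex. Also $h(n-1+t_{0})=t_{0}-\psi(r)$. Hence $\psi(r)\leq t_{0}$ implies
that $q(D)\leq n-1+t_{0}$, and then $D$ is not extremal, by (\ref{e3}).

By (\ref{e4}), $\psi(p)=2p/(t_{0}+1)<t_{0}$. If $\theta=0$, then
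\[
\psi(r_{0})=\frac{4p}{7}+\frac{p+3}{6p+1}<\frac{4p}{7}+\frac{1}{3}
<\frac{3p}{4}=t_{0},
\]
and convexity gives $\psi(r)\leq t_{0}$. If $\theta=1$, then $t_{0}=(3k-1)/2$,
and
\begin{align*}
\psi(r_{0}+1/2) &=k+\frac{k+3}{6k-2}\leq k+\frac{1}{2}\leq t_{0}
&&\text{for }k\geq2,\\
\psi(r_{0}) &=\frac{4k}{3}+\frac{k+2}{6k-1}<\frac{4k+1}{3}\leq t_{0}
&&\text{for }k\geq5.
\end{align*}
Since $r$ is an integer, convexity leaves only the cases $r=r_{0}$ with $k=2$
or $k=4$. For $k=2$ we have $n=7$, $h(8.72)>0.04$ and $g(8.72)<6.99$, so
$q(D)<8.72<q(S)$. For $k=4$ we have $n=12$, $h(16.6)>0.3$ and $g(16.6)<11.96$,
so $q(D)<16.6<q(S)$. This proves clause (i).\medskip

\emph{Clause (ii).} Here $n\leq n_{1}:=(5k+3\theta)/2$. Direct substitution
gives
\[
g(2p)=n_{1}-\frac{k}{4k-2}\quad(\theta=0),\qquad
g(2p)=n_{1}-\frac{1}{3k-2}\quad(\theta=1).
\]
Thus, if $n\leq n_{1}-1/2$, then $g(2p)>n$, and so $q(S)<2p<q(D)$.

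Let now $n=n_{1}$, and set $z:=2p+1/3$. If $\theta=1$, then $k$ is odd, so
$k\geq3$. We have $h(z)<-1/6$ and
\[
g(z)-n=\frac{5}{6}-\frac{13k}{24k+2}-\frac{4k}{z(3k-5/3)}
>\frac{5}{6}-\frac{13}{24}-\frac{3}{22}>0.
\]
Hence $q(S)<z<q(D)$. If $\theta=0$, then $k$ is even, and
\[
h(z)=\frac{1}{12}-\frac{3k}{18k-4}<0,\qquad g(z)-n=\frac{3k-10}{6(12k-5)}.
\]
For $k\geq4$ we again get $q(S)<z<q(D)$. For $k=2$ we have $n=5$, and the
equations for $q(S)$ and $q(D)$ become $y^{2}-7y+4=0$ and
$(y-3)(y^{2}-7y+4)=0$. So $q(S_{5,2})=q(D_{5,3})=(7+\sqrt{33})/2$, which is the
tie in Theorem \ref{mto}. Both theorems are proved.
\end{proof}

\section{Concluding remarks}

Together with the result on $C_{4}$ in \cite{FNP13}, Theorems \ref{mt} and
\ref{mto} give all graphs of largest $Q$-index among the $C_{\ell}$-free graphs
of order $n$, for all $n\geq\ell\geq4$.

Nikiforov \cite{Nik14} showed that $q(G)\geq n+2k-2$ forces all cycle lengths
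from $3$ to $2k+2$, provided that $n$ exceeds a bound quadratic in $k$. We can
now give the exact range for this statement too.

\begin{corollary}
Let $k\geq2$ and $n\geq2k+3$. If $G$ is a graph of order $n$ with
$q(G)\geq n+2k-2$, then $C_{\ell}\subset G$ for $3\leq\ell\leq2k+2$.
\end{corollary}

\begin{proof}
Since the hypothesis persists when $k$ is lowered, for $\ell\geq5$ it suffices
to treat $\ell=2k+1$ and $\ell=2k+2$. We check that the extremal graphs have
$Q$-index less than $n+2k-2$. If $S$ is extremal, then equality holds in
(\ref{e2}), so $q(S)=n+2k-2+2\varepsilon_{0}/q(S)$ with $\varepsilon_{0}<0$. If
$D_{n,p}$ is extremal, then $n\geq2k+3$ gives $p\geq4$ and $2\leq r\leq p$.
Hence
\[
h(n+p-2)=p-1-\frac{p}{r}-\frac{r}{2p-r}>\frac{p}{2}-2\geq0,
\]
and $q(D_{n,p})<n+p-2\leq n+2k-2$.

For $\ell=3$ and $\ell=4$ we argue as in \cite{Nik14}. Some edge $uv$ satisfies
$d_{G}(u)+d_{G}(v)\geq q(G)\geq n+2$, so it lies in two triangles.
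\end{proof}

The corollary fails for $n=2k+2$, because $q(D_{2k+2,2k})>4k=n+2k-2$.

For the adjacency spectral radius, it is proved in \cite{KLSWZ26} that
$S_{n,k}^{+}$ is the extremal $C_{2k+2}$-free graph when $k$ is large and
$n\geq Ck$. Our argument rests on the identity (\ref{e7}), which is specific to
the signless Laplacian, and we do not know the exact threshold for that
problem.

\end{document}
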